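\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\rP}{\mathbb P}
\newcommand{\gM}{\mathbf M}
\newcommand{\A}{\mathcal A}
\newcommand{\Arel}{\overline{\mathcal A}_{BV}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The strict $BV$ relaxed area of circle-valued Sobolev maps:\\ a short proof by potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Carano and Mucci for the relaxed area, with respect to strict $BV$-convergence, of a $W^{1,1}$ map from the $n$-dimensional ball into the circle. The recovery sequence is obtained by smoothing a phase and multiplying by an explicit cut-off, built from the Green potential of the total variation of the Jacobian. An integration by parts gives the sharp constant. The argument is the same for every $n\geq2$, and no approximation of the singular set is needed.
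\end{abstract}

\noindent{\bf Key words:} area functional, relaxation, strict convergence, distributional Jacobian, Green potential.

\smallskip
\noindent{\bf AMS subject classification:} 49J45, 49Q15, 46E35, 31B15.

\section*{Introduction}

Let $B^n$ be the open unit ball of $\R^n$, $n\geq2$. The graph of a map $v\in C^1(B^n,\R^2)$ has area
$$\A(v):=\int_{B^n}\sqrt{1+|\nabla v|^2+|M_2(\nabla v)|^2}\,dx,$$
where $M_2(\nabla v)=dv^1\wedge dv^2$ collects the minors of order two of $\nabla v$. Acerbi and Dal Maso \cite{AcDM}, confirming a conjecture of De Giorgi, showed that the $L^1$-relaxation of $\A$ is not subadditive with respect to the domain. This has led to the study of the functional
$$\Arel(u):=\inf\Bigl\{\liminf_{k\to\infty}\A(u_k)\ :\ u_k\in C^1(B^n,\R^2),\ u_k\to u\text{ strictly in }BV\Bigr\}.$$
Here \emph{strictly} means that $u_k\to u$ in $L^1$ and $|Du_k|(B^n)\to|Du|(B^n)$.

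We are concerned with the class $W^{1,1}(B^n,\Sph^1)$ of maps $u\in W^{1,1}(B^n,\R^2)$ such that $|u|=1$ almost everywhere. Put $j(u):=u^1du^2-u^2du^1$. The topological singularities of $u$ are recorded by the \emph{distributional Jacobian} $J(u):=\frac12\,dj(u)$ or, equivalently, by the $(n-2)$-current
\begin{equation}\label{Pu}
\rP(u)(\eta):=-\frac1{2\pi}\int_{B^n}d\eta\wedge j(u),\qquad\eta\in\D^{n-2}(B^n).
\end{equation}
This is the current $-\frac1\pi G_u(d\eta\wedge\omega_2)$ of \cite{CM}, where $G_u$ is the graph current of $u$ and $\omega_2=\frac12(y^1dy^2-y^2dy^1)$.

Our purpose is to give a simple proof of the following theorem of Carano and Mucci \cite{CM}. Its planar case goes back to Bellettini, Carano and Scala \cite{BCS}.

\begin{theorem}\label{Tmain}
Let $n\geq2$ and $u\in W^{1,1}(B^n,\Sph^1)$. The relaxed area $\Arel(u)$ is finite if and only if $\rP(u)$ is an integer multiplicity (i.m.) rectifiable current of finite mass. When this holds,
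$$\Arel(u)=\int_{B^n}\sqrt{1+|\nabla u|^2}\,dx+\pi\,\gM(\rP(u)).$$
\end{theorem}

In \cite{CM} the lower bound comes from the Federer--Fleming closure theorem and from Mucci's uniqueness theorem for the limit Cartesian current \cite{Mu22}. The upper bound is the long part. Federer's strong polyhedral approximation theorem \cite{Fe} is combined with a refinement of Bethuel's density construction \cite{Bet} to make the singular set polyhedral. A dipole is then inserted along each face, and the remaining singularities are removed by induction on their dimension. We know of no other proof for $n\geq3$; the recent extension to polyconvex integrands by Mucci and Scala \cite{MS} takes the result of \cite{CM} as an input.

We replace all these steps of the upper bound with one construction, which yields the following statement.

\begin{theorem}\label{Tappr}
Let $n\geq2$ and $u\in W^{1,1}(B^n,\Sph^1)$, with $|J(u)|(B^n)<\infty$. There are maps $u_k\in C^\infty(\overline{B^n},\R^2)$ such that $u_k\to u$ strongly in $W^{1,1}$ and
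$$\limsup_{k\to\infty}\int_{B^n}|M_2(\nabla u_k)|\,dx\leq|J(u)|(B^n).$$
\end{theorem}

The idea is to solve $-\Delta\beta=2J(u)$ and $-\Delta U=2|J(u)|$. After a small change of phase, $u$ becomes a map $w$ for which $j(w)-d^*\beta$ is locally bounded. We then take
$$\Bigl(1-\frac Ut\Bigr)_+w,\qquad t\to\infty.$$
On the set $\{U<t\}$, both $dU$ and $d^*\beta$ have squared $L^2$-norm at most $2t\,|J(u)|(B^n)$ (Theorem~\ref{Tlevel}). Hence the cut-off map is in $W^{1,2}$, where it can be smoothed freely, and the Cauchy--Schwarz inequality bounds its minors with the right constant.

The lower bound is also proved directly, by truncation. Currents are needed only to restate the condition $|J(u)|(B^n)<\infty$ in terms of $\rP(u)$.

Several ingredients are classical. Splitting off a phase by a Hodge decomposition of $j(u)$ is a standard device of Ginzburg--Landau theory, see \cite{BBH,BJOS}. The bound for $dU$ on $\{U<t\}$ is the basic truncation estimate for equations with measure data \cite{BG}; for systems, see \cite{DHM}. The continuity of the Jacobian under strict convergence, which underlies the lower bound, is known from \cite{JJ,Mu22}. What appears to be new is the sharp bound for $d^*\beta$ on the sublevel sets of $U$, together with the use of $U$ as a cut-off.

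Section~\ref{Sec:not} fixes the notation, and Section~\ref{Sec:ex} illustrates the construction on the vortex map. Theorems~\ref{Tmain} and~\ref{Tappr} are proved in Section~\ref{Sec:main} from two estimates, which are established in Section~\ref{Sec:proofs}. Section~\ref{Sec:final} contains some complements.

\section{Notation and preliminary results}\label{Sec:not}

We write $B^n_r$ for the open ball of radius $r$ centered at the origin. We identify $\R^2$ with $\mathbb C$ and set $a\times b:=a^1b^2-a^2b^1$. Matrices and covectors carry the Euclidean norm.

\subsection{Forms and potentials}
Let $d^*$ be the formal adjoint of $d$, so that $dd^*+d^*d=-\Delta$, acting on each coefficient. If $\iota_\xi$ is the contraction with a $1$-covector $\xi$, then for every function $\psi$ and every form $\beta$
\begin{equation}\label{forms}
\begin{gathered}
d(\psi\beta)=\psi\,d\beta+d\psi\wedge\beta,\qquad d^*(\psi\beta)=\psi\,d^*\beta-\iota_{d\psi}\beta,\\
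|\xi\wedge\beta|^2+|\iota_\xi\beta|^2=|\xi|^2|\beta|^2.
\end{gathered}
\end{equation}
To check the last identity, rotate so that $\xi$ is a multiple of $dx^1$.

For a form $\nu$ with distributional coefficients, $|\nu|(B^n)$ is its total variation, which is $+\infty$ unless $\nu$ is a finite measure. It is lower semicontinuous under convergence in distributions.

Let $\Gamma\in W^{1,1}_{\rm loc}(\R^n)$ be the fundamental solution of $-\Delta$. The Green function of the ball $\Omega:=B^n_2$ is $G(x,y)=\Gamma(x-y)-H(x,y)\geq0$, where $H$ is smooth on $\overline\Omega\times\Omega$ and harmonic in each variable. For a finite scalar or form-valued measure $\nu$ with compact support in $\Omega$, we set
$$\G\nu(x):=\int G(x,y)\,d\nu(y).$$
Then $\G\nu\in W^{1,1}(\Omega)$ and $-\Delta\G\nu=\nu$. If $\nu$ is smooth, $\G\nu$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$.

\subsection{Sobolev maps}
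For a bounded map $v\in W^{1,1}(B^n,\R^2)$, let $j(v):=v\times dv$ and $J(v):=\frac12\,dj(v)$. If $v$ is locally Lipschitz, then $J(v)=M_2(\nabla v)$. For two bounded $W^{1,1}$ maps, expanding the products gives $j(v)-j(w)=(v-w)\times(dv+dw)+d(w\times v)$. This yields the well-known identity (compare \cite{BM})
\begin{equation}\label{diff}
J(v)-J(w)=\tfrac12\,d\bigl[(v-w)\times(dv+dw)\bigr].
\end{equation}

If $w\in W^{1,1}(B^n,\Sph^1)$, then $dw=iw\,j(w)$. Therefore, for real functions $\phi\in W^{1,1}$ and $\rho\in W^{1,1}\cap L^\infty$, the product rule gives, almost everywhere,
\begin{equation}\label{polar}
\begin{gathered}
j(e^{i\phi}w)=j(w)+d\phi,\qquad|\nabla(\rho w)|^2=|d\rho|^2+\rho^2|j(w)|^2,\\
M_2(\nabla(\rho w))=\rho\,d\rho\wedge j(w).
\end{gathered}
\end{equation}
By dominated convergence, $f_kw\to w$ in $W^{1,1}$ whenever the complex functions $f_k$ satisfy $|f_k|\leq1$ and $f_k\to1$ in $W^{1,1}$.

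Finally, $\Pi_s$ denotes the nearest point projection of $\R^2$ onto the disk $\{|y|\leq s\}$. It is $1$-Lipschitz, and for $f\in W^{1,1}(B^n,\R^2)$
\begin{equation}\label{proj}
|\nabla(\Pi_s\circ f)|\leq\min\{1,s/|f|\}\,|\nabla f|\qquad\text{a.e.}
\end{equation}

\subsection{The current of the singularities}
For currents we follow \cite{Si}. The next lemma is known, see \cite{JS,ABO,CM}. It plays no role in the energy bounds. We recall how it follows from two standard results.
\begin{itemize}
\item \emph{Lifting} \cite{DI}: every $u\in BV(B^n,\Sph^1)$ can be written as $e^{i\theta}$ with $\theta\in BV(B^n,\R)$.
\item \emph{Boundary rectifiability} \cite[30.3]{Si}: if $L$ is an i.m.\ rectifiable current in an open set and $\gM(\partial L)<\infty$, then $\partial L$ is i.m.\ rectifiable.
\end{itemize}

\begin{lemma}\label{Lcurrent}
Let $u\in W^{1,1}(B^n,\Sph^1)$. Then $|J(u)|(B^n)<\infty$ if and only if $\rP(u)$ is i.m.\ rectifiable with finite mass, and in this case $|J(u)|(B^n)=\pi\,\gM(\rP(u))$.
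\end{lemma}

\begin{proof}
Integration by parts in \eqref{Pu} shows that $\pi\rP(u)$ and $J(u)$ have the same coefficients, up to order and sign. Thus $\gM(\rP(u))$ is finite exactly when $|J(u)|(B^n)$ is. For a rectifiable current the mass equals the Euclidean total variation, because the orienting vector is simple. It remains to see that finite mass implies rectifiability.

Write $u=e^{i\theta}$ with $\theta\in BV$. Since $Du$ is absolutely continuous, the chain rule in $BV$ \cite[Thm.~3.96]{AFP} gives
$$D\theta=j(u)+2\pi q\,\mathbf n\,\Ha^{n-1}\llcorner S,$$
where $S$ is the jump set of $\theta$, $\mathbf n$ its unit conormal, and $q$ is integer-valued and summable on $S$. Identifying $n$-covectors with numbers, the formula $L(\omega):=\int_Sq\,\omega\wedge\mathbf n\,d\Ha^{n-1}$ defines an i.m.\ rectifiable $(n-1)$-current. From $\int d\eta\wedge D\theta=0$ we get $L(d\eta)=\rP(u)(\eta)$. So $\rP(u)=\partial L$, and boundary rectifiability applies.
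\end{proof}

\section{A model example}\label{Sec:ex}

Let $n=2$ and $u(x)=x/|x|$, so that $\nu:=dj(u)=2\pi\delta_0\,dx^1\wedge dx^2$. The two potentials are
$$U:=\G|\nu|=\log\frac2{|x|},\qquad\beta:=\G\nu=U\,dx^1\wedge dx^2,$$
and $d^*\beta=j(u)$. For every $t>0$,
$$\int_{\{U<t\}}|dU|^2\,dx=\int_{\{U<t\}}|d^*\beta|^2\,dx=2\pi t=t\,|\nu|(\Omega).$$
The map $(1-U/t)_+u$ vanishes on the disk of radius $2e^{-t}$ and tends to $u$ in $W^{1,1}$ as $t\to\infty$. For $t>\log2$, the integral over $B^2$ of its Jacobian determinant, which is nonnegative, is $\pi(1-t^{-1}\log2)^2$. This tends to $\pi=|J(u)|(B^2)$.

We shall see that both integrals above are at most $t\,|\nu|(\Omega)$ for an arbitrary measure $\nu$ in any dimension. Nothing more is needed to repeat the construction.

\section{The explicit formula}\label{Sec:main}

We prove that for every $u\in W^{1,1}(B^n,\Sph^1)$
\begin{equation}\label{formula}
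\Arel(u)=\int_{B^n}\sqrt{1+|\nabla u|^2}\,dx+|J(u)|(B^n),
\end{equation}
both sides being possibly infinite. By Lemma~\ref{Lcurrent}, this gives Theorem~\ref{Tmain}.

\subsection{Energy lower bound}
We use the following consequence of strict convergence, proved in Section~\ref{Sec:strict}.

\begin{lemma}\label{Lstrict}
Let $u_k,u\in W^{1,1}(B^n,\R^2)$, with $u_k\to u$ strictly in $BV$. For every $\delta>0$,
$$\lim_{k\to\infty}\int_{\{|u_k-u|>\delta\}}\bigl(1+|\nabla u|+|\nabla u_k|\bigr)\,dx=0.$$
\end{lemma}

\begin{proposition}\label{Plower}
If $u_k\in C^1(B^n,\R^2)$ converges strictly in $BV$ to $u\in W^{1,1}(B^n,\Sph^1)$, then
$$\liminf_{k\to\infty}\A(u_k)\geq\int_{B^n}\sqrt{1+|\nabla u|^2}\,dx+|J(u)|(B^n).$$
\end{proposition}

\begin{proof}
Fix $0<s<1$, and let $v_k:=\Pi_s\circ u_k$ and $v:=\Pi_s\circ u=su$. We have $|v_k-v|\leq\min\{2,|u_k-u|\}$ and $|\nabla v_k|\leq|\nabla u_k|$. Splitting the domain according to whether $|u_k-u|>\delta$, using Lemma~\ref{Lstrict}, and letting $\delta\to0$, we find
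$$\int_{B^n}|v_k-v|\,\bigl(|\nabla v_k|+|\nabla v|\bigr)\,dx\to0.$$
By \eqref{diff}, $J(v_k)\to J(v)=s^2J(u)$ in distributions.

Let $F_k:=\{|u_k|<s\}$. The map $v_k$ is locally Lipschitz, equals $u_k$ on $F_k$, and has constant modulus elsewhere. Hence $J(v_k)=\one_{F_k}M_2(\nabla u_k)$. Bounding the area integrand from below by $|M_2(\nabla u_k)|$ on $F_k$, and by $\sqrt{1+|\nabla u_k|^2}$ outside $F_k$, we get
$$\A(u_k)\geq\int_{B^n}\sqrt{1+|\nabla u_k|^2}\,dx+|J(v_k)|(B^n)-\int_{F_k}(1+|\nabla u_k|)\,dx.$$
The last integral tends to zero by Lemma~\ref{Lstrict}, since $|u_k-u|>1-s$ a.e.\ on $F_k$. The first two terms are total variations, of $(1,\nabla u_k)$ and of $J(v_k)$, so they are lower semicontinuous. Thus
$$\liminf_{k\to\infty}\A(u_k)\geq\int_{B^n}\sqrt{1+|\nabla u|^2}\,dx+s^2\,|J(u)|(B^n),$$
and we let $s\to1$.
\end{proof}

\subsection{Energy upper bound}
Assume that $|J(u)|(B^n)<\infty$, as otherwise \eqref{formula} follows from Proposition~\ref{Plower}. The sequence of Theorem~\ref{Tappr} converges in $W^{1,1}$, hence strictly, and
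$$\A(u_k)\leq\int_{B^n}\sqrt{1+|\nabla u_k|^2}\,dx+\int_{B^n}|M_2(\nabla u_k)|\,dx.$$
Passing to the limit gives the inequality $\leq$ in \eqref{formula}. So Theorem~\ref{Tmain} is reduced to Theorem~\ref{Tappr}, which rests on the following estimate, proved in Section~\ref{Sec:level}.

\begin{theorem}\label{Tlevel}
Let $\nu$ be a $2$-form whose coefficients are finite measures with compact support in $\Omega$. Let $\beta:=\G\nu$ and $U:=\G|\nu|$. For every $t>0$,
$$\int_{\{U<t\}}|dU|^2\,dx\leq t\,|\nu|(\Omega),\qquad\int_{\{U<t\}}|d^*\beta|^2\,dx\leq t\,|\nu|(\Omega).$$
\end{theorem}

\subsection{Proof of the approximation theorem}
\begin{proof}[Proof of Theorem~\ref{Tappr}]
Let $\nu$ be the measure $dj(u)=2J(u)$ on $B^n$, extended by zero to $\Omega=B^n_2$. Put $\beta:=\G\nu$ and $U:=\G|\nu|\geq0$. Fix $0<r<1$ and $\e>0$.

\smallskip\noindent\emph{Step 1: change of phase.}
Let $\alpha:=\Gamma*(\one_{B^n}j(u))$, a $1$-form in $W^{1,1}_{\rm loc}(\R^n)$. In $B^n$ we have $-\Delta\alpha=j(u)$, hence $\Delta(d\alpha-\beta)=0$. By Weyl's lemma, $h:=d^*(d\alpha-\beta)$ is smooth in $B^n$. Setting $\varphi:=d^*\alpha\in L^1(B^n)$, we obtain
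$$j(u)=d^*d\alpha+dd^*\alpha=d^*\beta+h+d\varphi\qquad\text{in }B^n.$$
In particular $\varphi\in W^{1,1}(B^n_r)$.

Choose $\widetilde\varphi\in C^\infty(\overline{B^n_r})$ so close to $\varphi$ in $W^{1,1}(B^n_r)$ that the circle-valued map $w:=e^{i(\widetilde\varphi-\varphi)}u$ satisfies $\|w-u\|_{W^{1,1}(B^n_r)}<\e$. By \eqref{polar},
$$j(w)=d^*\beta+b,\qquad b:=h+d\widetilde\varphi\in L^\infty(B^n_r).$$

\noindent\emph{Step 2: cut-off.}
For $t>0$ let
$$\rho_t:=\Bigl(1-\frac Ut\Bigr)_+=\frac1t\int_0^t\one_{\{U<s\}}\,ds,\qquad w_t:=\rho_t\,w.$$
Then $0\leq\rho_t\leq1$ and $d\rho_t=-t^{-1}\one_{\{U<t\}}\,dU$. Since $U\in W^{1,1}(\Omega)$, we have $\rho_t\to1$, and so $w_t\to w$, in $W^{1,1}(B^n_r)$ as $t\to\infty$. By \eqref{polar},
$$|\nabla w_t|\leq\one_{\{U<t\}}\bigl(t^{-1}|dU|+|d^*\beta|+|b|\bigr),$$
so Theorem~\ref{Tlevel} gives $w_t\in W^{1,2}(B^n_r,\R^2)$.

The same theorem and the Cauchy--Schwarz inequality give
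$$\int_\Omega\rho_t\,|dU|\,|d^*\beta|\,dx=\frac1t\int_0^t\int_{\{U<s\}}|dU|\,|d^*\beta|\,dx\,ds\leq\frac t2\,|\nu|(\Omega)=t\,|J(u)|(B^n).$$
Using \eqref{polar} once more,
\begin{align*}
\int_{B^n_r}|M_2(\nabla w_t)|\,dx&\leq\frac1t\int_{B^n_r}\rho_t\,|dU|\,\bigl(|d^*\beta|+|b|\bigr)\,dx\\
&\leq|J(u)|(B^n)+\frac1t\,\|b\|_{L^\infty(B^n_r)}\|dU\|_{L^1(\Omega)}.
\end{align*}

\noindent\emph{Step 3: smoothing and dilation.}
Smooth maps are dense in $W^{1,2}(B^n_r,\R^2)$, and $v\mapsto M_2(\nabla v)$ is continuous from $W^{1,2}$ to $L^1$. Taking $t$ large and approximating $w_t$, we find $v\in C^\infty(\overline{B^n_r},\R^2)$ with
$$\|v-u\|_{W^{1,1}(B^n_r)}<\e,\qquad\int_{B^n_r}|M_2(\nabla v)|\,dx<|J(u)|(B^n)+\e.$$
The map $x\mapsto v(rx)$ is smooth on $\overline{B^n}$ and lies within $r^{-n}\e$ of $u(r\,\cdot)$ in $W^{1,1}(B^n)$. The $L^1$-norm of its minors is at most $r^{2-n}(|J(u)|(B^n)+\e)$. Since $u(r\,\cdot)\to u$ in $W^{1,1}(B^n)$ as $r\to1$, the required sequence is obtained by letting $r\to1$ and $\e\to0$.
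\end{proof}

\section{Proofs}\label{Sec:proofs}

\subsection{Strict convergence to a Sobolev map}\label{Sec:strict}
\begin{proof}[Proof of Lemma~\ref{Lstrict}]
The measure of $E_k:=\{|u_k-u|>\delta/2\}$ tends to zero, so only the term $|\nabla u_k|$ needs attention. Let
$$z_k:=u+\Pi_{\delta/2}\circ(u_k-u).$$
Outside $E_k$ we have $z_k=u_k$, and therefore $\nabla z_k=\nabla u_k$ a.e. On $E_k$, by \eqref{proj},
$$|\nabla z_k|\leq2|\nabla u|+\frac{\delta}{2|u_k-u|}\,|\nabla u_k|.$$
Consequently
$$\frac12\int_{\{|u_k-u|>\delta\}}|\nabla u_k|\,dx\leq\int_{B^n}|\nabla u_k|\,dx-\int_{B^n}|\nabla z_k|\,dx+2\int_{E_k}|\nabla u|\,dx.$$
Since $z_k\to u$ in $L^1$, we have $\liminf_k\int|\nabla z_k|\geq\int|\nabla u|=\lim_k\int|\nabla u_k|$. Thus the upper limit of the right-hand side is at most zero.
\end{proof}

\subsection{Energy on the sublevel sets of the potential}\label{Sec:level}
\begin{proof}[Proof of Theorem~\ref{Tlevel}]
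\emph{Step 1: smooth data.}
Let $\nu$ be a smooth $2$-form and $m\geq|\nu|$ a smooth function, both compactly supported in $\Omega$. Put $\beta:=\G\nu$ and $U:=\G m$. We prove the two bounds with $\int_\Omega m$ in place of $|\nu|(\Omega)$. Both potentials are smooth on $\overline\Omega$ and vanish on $\partial\Omega$. As $G\geq0$, we have
$$|\beta|\leq U.$$

Testing $-\Delta U=m$ with $\min\{U,t\}$ gives the first bound,
$$\int_{\{U<t\}}|dU|^2=\int_\Omega\min\{U,t\}\,m\leq t\int_\Omega m.$$
For the second one, introduce the Lipschitz weight
$$\psi:=\frac{t^2}{\max\{U,t\}^2}.$$
It satisfies $\psi=1$ on $\{U\leq t\}$ and $U\,|d\psi|=2\psi\,|dU|\,\one_{\{U>t\}}$ a.e. Testing $-\Delta U=m$ with $\min\{U,t\}-\psi U$, which equals $t-t^2/U$ on $\{U>t\}$ and zero elsewhere, gives
\begin{equation}\label{scalar}
\int_{\{U>t\}}\psi\,|dU|^2=\int_\Omega\bigl(\min\{U,t\}-\psi U\bigr)\,m.
\end{equation}

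Now set $a:=(|d\beta|^2+|d^*\beta|^2)^{1/2}$ and test $(d^*d+dd^*)\beta=\nu$ with $\psi\beta$. By the product rules in \eqref{forms},
$$\int_\Omega\psi a^2=\int_\Omega\psi\,\langle\nu,\beta\rangle-\int_\Omega\Bigl(\langle d\beta,d\psi\wedge\beta\rangle-\langle d^*\beta,\iota_{d\psi}\beta\rangle\Bigr).$$
By the Cauchy--Schwarz inequality and the last identity in \eqref{forms}, the expression in large parentheses is bounded in absolute value by
$$a\,|d\psi|\,|\beta|\leq2\psi\,a\,|dU|\,\one_{\{U>t\}}\leq\psi\,\bigl(a^2+|dU|^2\bigr)\one_{\{U>t\}}.$$
Also $\langle\nu,\beta\rangle\leq mU$. We cancel $\int_{\{U>t\}}\psi a^2$ from the two sides and use \eqref{scalar}:
$$\int_{\{U\leq t\}}a^2\leq\int_\Omega\psi U\,m+\int_{\{U>t\}}\psi\,|dU|^2=\int_\Omega\min\{U,t\}\,m\leq t\int_\Omega m.$$

\noindent\emph{Step 2: measures.}
Let $\kappa_\e\geq0$ be a standard radial mollifier. For small $\e$, Step 1 applies to $\nu_\e:=\nu*\kappa_\e$ and $m_\e:=|\nu|*\kappa_\e$, and $\int m_\e=|\nu|(\Omega)$. Since $H(x,\cdot)$ is harmonic, the mean value property gives
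$$\G\nu_\e-\G\nu=(\Gamma*\nu)*\kappa_\e-\Gamma*\nu\longrightarrow0\qquad\text{in }W^{1,1}(\Omega).$$
In the same way $\G m_\e\to U$ in $W^{1,1}(\Omega)$. Along a subsequence, these potentials and their gradients converge a.e., and then $\one_{\{U<t\}}\leq\liminf_{\e\to0}\one_{\{\G m_\e<t\}}$ a.e. Both bounds pass to the limit by Fatou's lemma.
\end{proof}

\section{Final remarks}\label{Sec:final}

\subsection{Convergence of the graphs}
The approximation theorem of \cite{CM} also asserts that the graphs of a recovery sequence converge to
$$T_u:=G_u+(-1)^n\,\rP(u)\times[\![D^2]\!],$$
where $D^2$ is the unit disk. This holds for the sequence of Theorem~\ref{Tappr} as well.

On forms with at most one differential $dy^i$, it follows from strong $W^{1,1}$ convergence. As the masses are bounded, it then suffices to test with $\omega=\eta(x)\wedge f(y)\,dy^1\wedge dy^2$, where $\eta\in\D^{n-2}(B^n)$ and $f\in C^\infty_c(\R^2)$. Choose a bounded smooth $1$-form $\lambda$ with $d\lambda=f\,dy^1\wedge dy^2$. Its restriction to $\Sph^1$ differs from $\frac1\pi(\int_{D^2}f)\,\omega_2$ by an exact form. Hence
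\begin{align*}
G_{u_k}(\omega)=(-1)^{n-1}\int_{B^n}d\eta\wedge u_k^\#\lambda&\longrightarrow(-1)^{n-1}\int_{B^n}d\eta\wedge u^\#\lambda\\
&=(-1)^n\,\rP(u)(\eta)\int_{D^2}f=T_u(\omega).
\end{align*}
Moreover $\gM(G_{u_k})=\A(u_k)\to\gM(T_u)$, by the two bounds of Section~\ref{Sec:main}.

\subsection{Other convergences and other maps}
Formula \eqref{formula} remains true if strict convergence is replaced by strong $W^{1,1}$ convergence in the definition of $\Arel$, because our recovery sequence converges strongly. On the other hand, Lemma~\ref{Lstrict} uses the absolute continuity of $Du$. The questions raised in \cite{CM} about general maps in $BV(B^n,\Sph^1)$ are not addressed here.

\end{document}
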